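\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Prob}{\mathbf{P}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclarePairedDelimiter{\braket}{\langle}{\rangle}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\sn}[1]{[\![#1]\!]}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\be}{\bm{e}}
\newcommand{\bx}{\bm{x}}
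\newcommand{\by}{\bm{y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ov}{\overline}

\title[Eigenstate thermalization by infinitesimal rotations]
{Eigenstate Thermalization for Wigner Matrices\\ by Infinitesimal Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52, 81Q50}
\keywords{Eigenstate Thermalization Hypothesis, Quantum Unique Ergodicity, Stein's method}

\begin{document}

\begin{abstract}
We give a short proof of the Eigenstate Thermalization Hypothesis for Wigner matrices, a theorem of Cipolloni, Erd\H{o}s and Schr\"oder. We keep their assumptions and obtain their optimal error $N^{-1/2+\xi}$, with very high probability and for all pairs of eigenvectors at once. The proof rests on the fact that a Wigner matrix is almost invariant under infinitesimal rotations. From random matrix theory it takes only the local semicircle law for the diagonal entries of one resolvent and a bound on the norm. It needs no multi-resolvent local law, diagrammatic expansion, stochastic flow or Green function comparison, and it does not distinguish between bulk and edge.
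\end{abstract}

\maketitle

\section{Introduction}

Wigner matrices are the standard testing ground for predictions about chaotic quantum systems. One such prediction is the \emph{Eigenstate Thermalization Hypothesis (ETH)} of Deutsch~\cite{Deu} and Srednicki~\cite{Sre}: in the eigenbasis of the Hamiltonian an observable should be nearly diagonal, with its thermal averages on the diagonal. Its mathematical relative is \emph{Quantum Unique Ergodicity (QUE)}~\cite{RS}. For the orthonormal eigenvectors $\bu_1,\dots,\bu_N$ of an $N\times N$ Wigner matrix $W$ and a deterministic matrix $A$ with $\norm{A}\le1$, Cipolloni, Erd\H{o}s and Schr\"oder~\cite{CES} proved that
\begin{equation}\label{eq:intro}
  \max_{i,j}\abs[\big]{\braket{\bu_i,A\bu_j}-\braket{A}\delta_{ij}}\le\frac{N^\xi}{\sqrt N},
  \qquad \braket{A}:=\frac1N\Tr A,
\end{equation}
with very high probability for every $\xi>0$. In this paper we give an elementary proof of~\eqref{eq:intro}, and of the companion bounds from~\cite{CES} that involve the conjugate vectors $\ov{\bu_j}$.

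Weaker forms of~\eqref{eq:intro} were first obtained from the eigenvector moment flow~\cite{BY,BYY}; see~\cite{BL} for sharp results on projections. The proof in~\cite{CES} goes through a local law for $\braket{G(z_1)AG(z_2)A}$ with traceless $A$, where $G(z)=(W-z)^{-1}$. Its error term is expanded in cumulants of high order, and the resulting long products of resolvents are organised by Feynman diagrams. Later proofs control these products by a hierarchy of inequalities~\cite{CESmulti,CESrank}. Cipolloni, Erd\H{o}s and Henheik~\cite{CEH} use instead the \emph{zigzag strategy}. Here one proves a global law for resolvent products, transports it to small scales along a characteristic flow, and removes the Gaussian component added by the flow with a Green function comparison. ETH has since been extended to many other ensembles, e.g.\ in~\cite{ADXY,ER,EHR,Nyk}. To our knowledge, all existing proofs of~\eqref{eq:intro} for general $A$ first establish a local law for several resolvents.

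We now describe our argument. If $W$ is a GOE matrix, then~\eqref{eq:intro} follows from symmetry. Let $\cD_{ab}$ generate the conjugation of $W$ by rotations of the $(a,b)$ coordinate plane. Then $\E\cD_{ab}\Phi=0$ for every test function $\Phi$, while the Casimir operator $\sum_{a<b}\cD_{ab}^2$ multiplies the overlaps of a traceless observable by about $-2N$. Together these two facts bound all moments of the overlaps.

A general Wigner matrix is not rotation invariant, but its covariance is, apart from the diagonal. Hence $\E\cD_{ab}\Phi$ reduces to third order Taylor remainders, one for each entry in the rows $a$ and $b$. Their total size is $N\cdot N^{-3/2}$ times a third derivative of $\Phi$. Our main observation is that this crude bound, which uses no cancellation among the remainders, already gives the optimal result. For traceless $A$ we consider
\[
  \Lambda=1+N\max_{i,j}\abs{\braket{\bu_i,A\bu_j}}^2,\qquad
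  F=\braket[\big]{\Im G(E_1+\ii/N)\,A\,\Im G(E_2+\ii/N)\,A^*}.
\]
By positivity $\Lambda\lesssim1+\max_{E_1,E_2}F$. The rotations show that $F$ is at most $\Lambda^{7/8}$ in the sense of high moments, and so $\Lambda$ is essentially bounded. We never need $F$ to concentrate. This is why we can work on the scale $1/N$ at all energies, and why the edges need no extra care. No hierarchy of resolvent products appears either, because every derivative of $G$ that we meet has the form $\abs{G}^{1/2}C\abs{G}^{1/2}$ with an essentially bounded matrix $C$.

Several ingredients come from earlier work. Controlling the overlaps by a positive two-resolvent trace and closing a self-improving estimate for them is the idea of~\cite{CES}. Infinitesimal rotations are a known tool in Stein's method for exactly invariant laws, see Meckes~\cite{Mec}, and moment bounds by Stein's method were developed by Chatterjee~\cite{Cha}. Rotation generators also drive the flow of~\cite{BY}, where they act on the labels of the eigenvectors rather than on their coordinates. Approximate integration by parts for Wigner matrices goes back to~\cite{KKP}, and we use it in recursive moment estimates as in~\cite{HKR,LS}. Inequalities~\eqref{eq:absG} and~\eqref{eq:chain} are simple variants of the integral representation of $\abs{G}$ and of the reduction inequalities in~\cite{CESmulti}.

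The results and the one external input are stated in Section~\ref{sec:results}. The main theorem is proved in Section~\ref{sec:rot}, up to two short lemmas whose proofs form Section~\ref{sec:lemmas}. Section~\ref{sec:conj} is not needed for the main theorem. There we use the same lemmas to recover the second theorem of~\cite{CES}, on $\braket{\bu_i,\ov{\bu_j}}$. The local laws of~\cite{CES} are neither used nor reproved.

\subsection*{Notations and conventions}
We write $\braket{\bx,\by}=\sum_a\ov{x_a}y_a$, and $\be_a$ for the standard basis vectors. For a matrix $B$, the symbols $B^t$ and $\norm{B}$ denote its transpose and operator norm, and $\abs{B}=(B^*B)^{1/2}$, $\Im B=(B-B^*)/2\ii$. We always take $N$ large. Constants in $\lesssim$ and $\cO(\cdot)$ do not depend on $N$, but may depend on the entry distributions and on fixed exponents such as $n$ and $\tau$.

An event holds \emph{with very high probability} if its complement has probability $\cO(N^{-D})$ for every $D>0$. For non-negative $X,Y$, random or not, $X\prec Y$ means that $X\le N^\epsilon Y$ with very high probability for every $\epsilon>0$, uniformly in all indices, spectral parameters and deterministic matrices involved. This relation is preserved by products, and by sums and maxima of polynomially many terms. Cauchy--Schwarz on the exceptional event shows that
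\begin{equation}\label{eq:expect}
  X\prec Y,\quad Y\ge1,\quad \E X^2\le N^{\cO(1)}\qquad\Longrightarrow\qquad \E X\prec\E Y .
\end{equation}

\section{Main results}\label{sec:results}

Our class of real symmetric or complex Hermitian matrices $W=(w_{ab})$ is that of~\cite{CES}.

\begin{assumption}\label{ass}
The entries $w_{ab}=\ov{w_{ba}}$, $a\le b$, are independent. The variable $\sqrt N w_{ab}$ has the law of a real or complex variable $\chi_{\mathrm{od}}$ if $a<b$, and of a real variable $\chi_{\mathrm d}$ if $a=b$. Both are centred and have finite moments of all orders. Moreover $\E\abs{\chi_{\mathrm{od}}}^2=1$, and $\sigma:=\E\chi_{\mathrm{od}}^2$ is real.
\end{assumption}

All values $\sigma\in[-1,1]$ and all diagonal variances are allowed. Let $\bu_1,\dots,\bu_N$ be an orthonormal eigenbasis of $W$, with eigenvalues $\lambda_1,\dots,\lambda_N$. The main theorem is~\cite[Theorem~2.2]{CES}.

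\begin{theorem}[Eigenstate Thermalization Hypothesis]\label{thm:eth}
Under Assumption~\ref{ass}, let $A$ be deterministic with $\norm{A}\lesssim1$, and fix $\xi>0$. Then, with very high probability,
\begin{equation}\label{eq:eth}
  \max_{i,j}\abs[\big]{\braket{\bu_i,A\bu_j}-\braket{A}\delta_{ij}}
  +\max_{i,j}\abs[\big]{\braket{\bu_i,A\ov{\bu_j}}-\braket{A}\braket{\bu_i,\ov{\bu_j}}}
  \le\frac{N^\xi}{\sqrt N}.
\end{equation}
\end{theorem}

The scalar products left in~\eqref{eq:eth} are the subject of~\cite[Theorem~2.3]{CES}, which we also prove.

\begin{theorem}\label{thm:conj}
Under Assumption~\ref{ass} with a fixed $\abs{\sigma}<1$, we have $\max_{i,j}\abs{\braket{\bu_i,\ov{\bu_j}}}\prec N^{-1/2}$.
\end{theorem}

Both proofs have a single external input, the classical local semicircle law. Let $m(z)$ be the Stieltjes transform of the semicircle distribution, so that $z+m(z)=-1/m(z)$ and $\abs{m(z)}\le1$.

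\begin{theorem}[Local semicircle law \cite{EYY,AEK}]\label{thm:local}
Under Assumption~\ref{ass}, $\norm{W}\le3$ with very high probability. For every fixed $\tau\in(0,1)$,
\begin{equation}\label{eq:local}
  \max_a\abs{G_{aa}(z)-m(z)}\prec N^{-\tau/2}
  \qquad\text{for}\quad \abs{\Re z}\le3,\quad \abs{\Im z}=N^{-1+\tau}.
\end{equation}
\end{theorem}

A reference that covers every $\sigma$ and every diagonal variance is~\cite[Theorem~1.7 and Corollary~1.10]{AEK}. The approximation used there is the semicircle law of variance $\sum_b\E\abs{w_{ab}}^2=1+\cO(1/N)$, whose Stieltjes transform is $m(z)+\cO(N^{-1/2})$.

\section{Infinitesimal rotations: Proof of Theorem~\ref{thm:eth}}\label{sec:rot}

After subtracting $\braket{A}$, splitting into symmetric and antisymmetric parts and rescaling, we may assume that
\begin{equation}\label{eq:A}
  \Tr A=0,\qquad A^t=\pm A,\qquad \norm{A}\le1 .
\end{equation}
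We treat the two terms of~\eqref{eq:eth} together. For the first we set $\bv_j:=\bu_j$ and $B^\#:=B$, for the second $\bv_j:=\ov{\bu_j}$ and $B^\#:=B^t$. In both cases $W^\#\bv_j=\lambda_j\bv_j$. We have to show that $\Lambda\prec1$, where
\begin{equation}\label{eq:Lambda}
  \Lambda:=1+N\max_{i,j}\abs{\braket{\bu_i,A\bv_j}}^2\le1+N\max_j\norm{A\bv_j}^2\lesssim N .
\end{equation}

Let $\cE_\eta:=\eta\mathbf Z\cap[-3,3]$. For $E_1,E_2\in\cE_{1/N}$ put $z_l:=E_l+\ii/N$ and $G_l:=G(z_l)$. Define a positive semidefinite sesquilinear form on matrices by
\begin{equation}\label{eq:form}
  (B,B'):=\braket[\big]{\Im G_1\,B\,(\Im G_2)^\#B'^*}
  =\sum_{i,j}\frac{N\braket{\bu_i,B\bv_j}\ov{\braket{\bu_i,B'\bv_j}}}
  {\bigl(1+N^2(\lambda_i-E_1)^2\bigr)\bigl(1+N^2(\lambda_j-E_2)^2\bigr)},
\end{equation}
and let $F=F_{E_1,E_2}:=(A,A)$. The core of the paper is the following estimate.

\begin{proposition}\label{prop:main}
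Let $\Psi:=\Lambda^{7/8}$. For every fixed integer $n\ge4$ we have $\E F^n\prec\E\Psi(F+\Psi)^{n-1}$.
\end{proposition}

Such an estimate improves itself, by a general fact that we prove at the end of this section.

\begin{lemma}\label{lem:close}
Fix $\gamma\in(0,1)$ and $C>0$. Let $\Lambda\ge1$ and $F_s\ge0$, $s\in S$, be any random variables with $\Lambda,F_s,\abs{S}\le N^C$, and put $\Psi:=\Lambda^{1-\gamma}$. Assume that $\Lambda\prec1+\max_sF_s$, and that $\E F_s^n\prec\E\Psi(F_s+\Psi)^{n-1}$ uniformly in $s$ for every fixed even $n\ge4$. Then $\Lambda\prec1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
If $\norm{W}\le3$, every eigenvalue lies within $1/N$ of $\cE_{1/N}$. Keeping a single term in~\eqref{eq:form} then gives $\Lambda\le1+4\max_{E_1,E_2}F_{E_1,E_2}$. Hence $\Lambda\prec1$ by Proposition~\ref{prop:main} and Lemma~\ref{lem:close} with $\gamma=1/8$.
\end{proof}

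We next state the two inputs for Proposition~\ref{prop:main}. A \emph{test function} is a smooth function $\Phi$ on the Hermitian matrices that is bounded together with each of its derivatives. We extend its differential complex linearly and write $\partial_{ab}\Phi$ for the derivative in the direction $\be_a\be_b^t$. For example, $\partial_{ab}G=-G\be_a\be_b^tG$. Put
\[
  \omega:=N^{-1/2}+2\max_{a,b}\abs{w_{ab}}\prec N^{-1/2},\qquad
  \sn{\Phi}_k:=\sup\abs[\big]{\partial_{a_1b_1}\cdots\partial_{a_rb_r}\Phi(W+\Delta)} .
\]
The supremum runs over $0\le r\le k$, all indices, and all Hermitian $\Delta$ with $\sum_{a,b}\abs{\Delta_{ab}}\le\omega$. The mean value theorem gives $\sn{\Phi}_0\le\abs{\Phi(W)}+\omega\sn{\Phi}_1$. By the Leibniz rule we therefore have, for $1\le k\le n$,
\begin{equation}\label{eq:leibniz}
  \sn{\Phi\Phi'}_k\lesssim\sn{\Phi}_k\sn{\Phi'}_k,\qquad
  \sn{\Phi^n}_k\lesssim\bigl(\abs{\Phi(W)}+\omega\sn{\Phi}_k\bigr)^{n-k}\sn{\Phi}_k^k ,
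\end{equation}
and the second bound persists if some of the $n$ factors are conjugated. All our test functions will be polynomials in the entries of resolvents with $\abs{\Im z}\ge1/N$. They satisfy $\sn{\Phi}_3\le N^{\cO(1)}$ deterministically, so the moment condition in~\eqref{eq:expect} will always hold.

For $a<b$ we define the rotation generators
\[
  X^{ab}:=\be_a\be_b^t-\be_b\be_a^t,\qquad
  \cD_{ab}\Phi(W):=\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\Phi\bigl(e^{sX^{ab}}We^{-sX^{ab}}\bigr).
\]

\begin{lemma}[Approximate invariance]\label{lem:inv}
Every test function satisfies $\abs{\E\cD_{ab}\Phi}\lesssim N\E\omega^3\sn{\Phi}_3$.
\end{lemma}

Derivatives of two-resolvent traces will be measured in the random norm
\begin{equation}\label{eq:Gnorm}
  \norm{B}_G^2:=\braket[\big]{\abs{G(z_1)}\,B\,\abs{G(z_2)}^\#B^*}
  =\frac1N\sum_{i,j}\frac{\abs{\braket{\bu_i,B\bv_j}}^2}{\abs{\lambda_i-z_1}\abs{\lambda_j-z_2}} .
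\end{equation}

\begin{lemma}[Resolvent derivatives]\label{lem:der}
We have
\begin{equation}\label{eq:K}
  K:=1+\sup_{\abs{\Im z}\ge1/N}\max_a\,\braket[\big]{\be_a,\abs{G(z)}\be_a}\prec1 .
\end{equation}
Moreover, if $\abs{\Im z_l}\ge1/N$ and $\cG_l\in\{G(z_l),\Im G(z_l)\}$ for $l=1,2$, then for all deterministic $B,B'$,
\begin{equation}\label{eq:der}
  \sn{\braket{\cG_1B\cG_2^\#B'^*}}_3\prec\norm{B}_G\norm{B'}_G .
\end{equation}
\end{lemma}

Both lemmas are proved in Section~\ref{sec:lemmas}.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\emph{Step 1: Rotating the observable.} Let $A^{ab}:=[A,X^{ab}]$. Multiplying out gives $\sum_{a<b}X^{ab}BX^{ab}=B^t-(\Tr B)I$ for every $B$, and in particular $\sum_{a<b}(X^{ab})^2=-(N-1)I$. Thus~\eqref{eq:A} implies
\begin{equation}\label{eq:casimir}
  \sum_{a<b}[A^{ab},X^{ab}]=-2(N-1)A-2A^t=-\kappa A,\qquad \kappa:=2(N-1\pm1)\ge N .
\end{equation}
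This is the only use of $\Tr A=0$. Next, Lagrange's identity gives $\sum_{a<b}\abs{\braket{\bx,X^{ab}\by}}^2\le\norm{\bx}^2\norm{\by}^2$. Since $\braket{\bu_i,A^{ab}\bv_j}=\braket{A^*\bu_i,X^{ab}\bv_j}-\braket{\bu_i,X^{ab}A\bv_j}$, it follows that
\begin{equation}\label{eq:grad}
  \sum_{a<b}\abs{\braket{\bu_i,A^{ab}\bv_j}}^2\le2\norm{A^*\bu_i}^2+2\norm{A\bv_j}^2\lesssim1 .
\end{equation}
We insert~\eqref{eq:Lambda} and~\eqref{eq:grad} into~\eqref{eq:Gnorm}. As $\sum_i\abs{\lambda_i-z_l}^{-1}=\Tr\abs{G_l}\le NK\prec N$, we obtain
\begin{equation}\label{eq:norms}
  \norm{A}_G^2\prec\Lambda,\qquad
  \Gamma:=\sum_{a<b}(A^{ab},A^{ab})\le\sum_{a<b}\norm{A^{ab}}_G^2\prec N .
\end{equation}

\emph{Step 2: The moment inequality.} Let $O$ be real orthogonal. Replacing $W$ by $OWO^t$ conjugates both $\Im G_1$ and $(\Im G_2)^\#$ by $O$, so it turns $(B,B')$ into $(O^tBO,O^tB'O)$. Therefore
\[
  \cD_{ab}(B,B')=([B,X^{ab}],B')+(B,[B',X^{ab}])
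\]
as functions on the Hermitian matrices. With~\eqref{eq:casimir} and Cauchy--Schwarz for the form~\eqref{eq:form}, this yields
\begin{equation}\label{eq:DF}
  \cD_{ab}F=2\Re(A^{ab},A),\qquad
  \sum_{a<b}\cD_{ab}^2F=-2\kappa F+2\Gamma,\qquad
  \sum_{a<b}(\cD_{ab}F)^2\le4F\Gamma .
\end{equation}
By the product rule,
\[
  \sum_{a<b}\cD_{ab}\bigl(F^{n-1}\cD_{ab}F\bigr)\le-2NF^n+4n\Gamma F^{n-1}.
\]
We take expectations, apply Lemma~\ref{lem:inv} to each term on the left, and divide by $N$:
\begin{equation}\label{eq:moment}
  \E F^n\lesssim\E\Bigl[\frac{\Gamma}{N}F^{n-1}+\sn{F^{n-1}}_3\;\omega^3\sum_{a<b}\sn{\cD_{ab}F}_3\Bigr].
\end{equation}

\emph{Step 3: The error term.} By~\eqref{eq:der} and~\eqref{eq:norms} we have $\sn{F}_3\prec\Lambda$, and by~\eqref{eq:Lambda} we have $\omega\Lambda\prec\Lambda^{1/2}$. Hence~\eqref{eq:leibniz} gives
\[
  \sn{F^{n-1}}_3\prec\Lambda^3(F+\Lambda^{1/2})^{n-4}.
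\]
The first identity in~\eqref{eq:DF} lets us apply~\eqref{eq:der} to $\cD_{ab}F$ as well. Using Cauchy--Schwarz in $(a,b)$ and then~\eqref{eq:norms}, we find
\[
  \omega^3\sum_{a<b}\sn{\cD_{ab}F}_3
  \prec N^{-3/2}\,\norm{A}_G\cdot N\Bigl(\sum_{a<b}\norm{A^{ab}}_G^2\Bigr)^{1/2}\prec\Lambda^{1/2}.
\]
So the random variable in the bracket of~\eqref{eq:moment} is
\[
  \prec F^{n-1}+\Lambda^{7/2}(F+\Lambda^{1/2})^{n-4}\le2\Psi(F+\Psi)^{n-1},
\]
because $\Lambda^{7/2}=\Psi^4$ and $1\le\Lambda^{1/2}\le\Psi$. The claim follows from~\eqref{eq:expect}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Write $\norm{Y}_n:=(\E Y^n)^{1/n}$. H\"older's inequality gives $\norm{F_s}_n^n\prec\norm{\Psi}_n(\norm{F_s}_n+\norm{\Psi}_n)^{n-1}$, and therefore $\norm{F_s}_n\prec\norm{\Psi}_n\le\norm{\Lambda}_n^{1-\gamma}$. By~\eqref{eq:expect},
\[
  \E\Lambda^n\prec1+\sum_{s\in S}\E F_s^n\prec N^C(\E\Lambda^n)^{1-\gamma}.
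\]
Thus $\E\Lambda^n\prec N^{C/\gamma}$, with an exponent that does not depend on $n$. Markov's inequality now gives $\Prob(\Lambda>N^\epsilon)\lesssim N^{1+C/\gamma-n\epsilon}$, and $n$ can be taken arbitrarily large.
\end{proof}

\begin{remark}[Hilbert--Schmidt norm]
With one more standard input, the same proof bounds the left side of~\eqref{eq:eth} by $N^{\xi-1/2}\braket{\abs{A-\braket{A}}^2}^{1/2}$, which is the refinement obtained in~\cite{CEH}. The input is isotropic delocalisation: $\abs{\braket{\bx,\bu_i}}\prec N^{-1/2}$ for deterministic unit vectors $\bx$ \cite[Corollary~1.14]{AEK}. Indeed, normalise $\braket{\abs{A}^2}\le1$ instead of $\norm{A}\le1$ in~\eqref{eq:A}. Then $\norm{A}\le\sqrt N$, which suffices for the deterministic polynomial bounds. Otherwise the norm entered only through the last inequalities of~\eqref{eq:Lambda} and~\eqref{eq:grad}. These still hold with $\prec$, since expanding in the singular vectors of $A$ gives $\norm{A^*\bu_i}^2+\norm{A\bv_j}^2\prec\braket{\abs{A}^2}$.
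\end{remark}

\section{Integration by parts and resolvent derivatives}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
We first show that for all $a,b$ and every test function,
\begin{equation}\label{eq:ibp}
  \abs[\Big]{\E w_{ab}\Phi-\frac1N\E(\partial_{ba}+\sigma\partial_{ab})\Phi}
  \lesssim\bigl(1+\sqrt N\delta_{ab}\bigr)\E\omega^3\sn{\Phi}_2 .
\end{equation}
Let $W^0$ be $W$ with the entries $(a,b)$ and $(b,a)$ set to zero. It is independent of $w_{ab}$, and the segment from $W^0$ to $W$ lies in the set over which $\sn{\Phi}_2$ is taken. For $a\ne b$, Taylor's formula reads
\[
  \Phi(W)=\Phi(W^0)+w_{ab}\,\partial_{ab}\Phi(W^0)+w_{ba}\,\partial_{ba}\Phi(W^0)+\cO\bigl(\omega^2\sn{\Phi}_2\bigr).
\]
We multiply by $w_{ab}$ and use $\E w_{ab}=0$, $\E w_{ab}w_{ba}=1/N$ and $\E w_{ab}^2=\sigma/N$. The last identity also holds for $a>b$ because $\sigma$ is real. This gives~\eqref{eq:ibp} with the derivatives evaluated at $W^0$. Moving them back to $W$ costs $\cO(N^{-1}\omega\sn{\Phi}_2)$, and $N^{-1}\le\omega^2$. For $a=b$ we have $\E w_{aa}\Phi=\E w_{aa}(\Phi(W)-\Phi(W^0))$. So both terms on the left of~\eqref{eq:ibp} are $\cO(\E\omega^2\sn{\Phi}_1)$, which suffices as $\omega^2\le\sqrt N\omega^3$.

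Now $\cD_{ab}$ is the derivative in the direction $[X^{ab},W]$, that is,
\[
  \cD_{ab}\Phi=\sum_c\bigl(w_{bc}\,\partial_{ac}\Phi-w_{ac}\,\partial_{bc}\Phi+w_{cb}\,\partial_{ca}\Phi-w_{ca}\,\partial_{cb}\Phi\bigr).
\]
We apply~\eqref{eq:ibp} to these $4N$ terms. Only four of them contain a diagonal entry of $W$, so the errors add up to $\cO(N\E\omega^3\sn{\Phi}_3)$. The main terms cancel for each $c$, since derivatives commute:
\[
  (\partial_{cb}+\sigma\partial_{bc})\partial_{ac}-(\partial_{ca}+\sigma\partial_{ac})\partial_{bc}
  +(\partial_{bc}+\sigma\partial_{cb})\partial_{ca}-(\partial_{ac}+\sigma\partial_{ca})\partial_{cb}=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:der}]
Fix $\tau\in(0,1)$ and put $\eta:=N^{-1+\tau}$. For non-real $z$ let $q:=1+\eta/\abs{\Im z}$. Every $x\in[-3,3]$ is within $\eta$ of some $E\in\cE_\eta$, and for this $E$ we have $\abs{E-z}\le q\abs{x-z}$ and $2\eta\Im(x-E-\ii\eta)^{-1}\ge1$. On the event $\norm{W}\le3$, functional calculus therefore gives the operator inequality
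\begin{equation}\label{eq:absG}
  \abs{G(z)}\le\sum_{E\in\cE_\eta}c_E\Im G(E+\ii\eta),\qquad
  c_E:=\frac{2q\eta}{\abs{E-z}},\qquad \sum_{E\in\cE_\eta}c_E\lesssim q^2\log N .
\end{equation}
If $\abs{\Im z}\ge1/N$, then $q\le2N^\tau$. By~\eqref{eq:local} we have $\max_{a,E}\Im G_{aa}(E+\ii\eta)\prec1$, and so $K\prec N^{2\tau}$. As $\tau$ is arbitrary, this proves~\eqref{eq:K}.

For~\eqref{eq:der} we work on the event $K\omega\le1/2$, which has very high probability. Let $\abs{\Im z}\ge1/N$ and $R:=\abs{G(z)}^{1/2}$. Then $U:=R(W-z)R$ is unitary, and $\norm{R\be_a\be_b^tR}=\norm{R\be_a}\norm{R\be_b}\le K$. If $\sum_{a,b}\abs{\Delta_{ab}}\le\omega$, it follows that $\norm{R\Delta R}\le1/2$, and hence
\[
  (W+\Delta-z)^{-1}=RC_0R,\qquad C_0:=(U+R\Delta R)^{-1},\qquad\norm{C_0}\le2 .
\]
Up to a sign, a derivative of order $r\le3$ of the resolvent at $W+\Delta$ is a sum of $r!$ products
\[
  R\,C_0(R\be_{a_1}\be_{b_1}^tR)C_0\cdots(R\be_{a_r}\be_{b_r}^tR)C_0\,R .
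\]
It thus equals $RCR$ with $\norm{C}\lesssim K^3$. The same holds for $\Im G(z)$, because $z$ and $\ov z$ give the same $R$.

Let $R_l:=\abs{G(z_l)}^{1/2}$. By the Leibniz rule, each derivative entering~\eqref{eq:der} is a sum of at most eight terms
\[
  \braket[\big]{R_1C_1R_1\,B\,(R_2C_2R_2)^\#B'^*}
  =\braket[\big]{C_1\,(R_1BR_2^\#)\,C_2^\#\,(R_1B'R_2^\#)^*},\qquad \norm{C_l}\lesssim K^3 .
\]
Since $\braket{\abs{R_1BR_2^\#}^2}=\norm{B}_G^2$, Cauchy--Schwarz bounds each term by $\cO(K^6)\norm{B}_G\norm{B'}_G$.
\end{proof}

The proof of Theorem~\ref{thm:eth} is now complete.

\section{Conjugate eigenvectors: Proof of Theorem~\ref{thm:conj}}\label{sec:conj}

Real rotations leave $\braket{\bu_i,\ov{\bu_j}}$ unchanged. In place of~\eqref{eq:casimir} we therefore use the self-consistent equation for $\braket{G(z_1)G(z_2)^t}$, whose stability for $\abs{\sigma}<1$ was exploited in~\cite{CES}. We derive it from~\eqref{eq:ibp} and bound its error by Lemma~\ref{lem:der}.

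Fix $\tau\in(0,1/2)$, and let $\eta:=N^{-1+\tau}$ and $\cZ:=\{E\pm\ii\eta:E\in\cE_\eta\}$. For $z_1,z_2\in\cZ$ we set
\[
  G:=G(z_1),\qquad H:=G(z_2)^t,\qquad T=T(z_1,z_2):=\braket{GH},
\]
and we use the control parameter
\[
  \Theta:=1+\max_{z_1,z_2\in\cZ}\braket[\big]{\abs{G(z_1)}\,\abs{G(z_2)}^t}\le2N^2 .
\]
Formula~\eqref{eq:Gnorm} with $B=I$ and $\bv_j=\ov{\bu_j}$ shows that $\abs{T}\le\Theta$, and that $N\abs{\braket{\bu_i,\ov{\bu_j}}}^2\le2N^{2\tau}\Theta$ when $\norm{W}\le3$. Since $\tau$ is arbitrary, it suffices to prove $\Theta\prec1$. Applying~\eqref{eq:absG} with $q=2$ to both factors in $\Theta$, and writing $2\ii\Im G(z)=G(z)-G(\ov z)$, we get $\Theta\prec1+\max_{z_1,z_2\in\cZ}\abs{T}$. By Lemma~\ref{lem:close} it remains to show, for even $n\ge4$, that
\begin{equation}\label{eq:Tgoal}
  \E\abs{T}^n\prec\E\Psi(\abs{T}+\Psi)^{n-1},\qquad \Psi:=\Theta^{1-\tau/4}.
\end{equation}
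Note that $\Psi\ge\Theta^{5/6}$ and $\Psi\gtrsim N^{-\tau/2}\Theta$.

Let $\phi:=T^{n/2-1}\ov T^{\,n/2}$, so that $T\phi=\abs{T}^n$. We multiply the identity
\[
  \braket{H}+z_1T=\braket{WGH}=\frac1N\sum_{a,b}w_{ab}(GH)_{ba}
\]
by $\phi$ and apply~\eqref{eq:ibp}. Since
\[
  \partial_{ba}(GH)_{ba}=-G_{bb}(GH)_{aa}-(GH)_{ba}H_{ba},\qquad
  \partial_{ab}(GH)_{ba}=-G_{ba}(GH)_{ba}-(GH)_{bb}H_{aa},
\]
we obtain, with $m_l:=m(z_l)$,
\begin{equation}\label{eq:Teq}
  (z_1+m_1+\sigma m_2)\E\abs{T}^n=\E(S_1+S_2+S_3)+\cO(\E S_4),
\end{equation}
where
\begin{align*}
  S_1&:=-\braket{H}\phi-\bigl(\braket{G}-m_1+\sigma\braket{H}-\sigma m_2\bigr)\abs{T}^n,
  & S_2&:=-\frac{\phi}{N^2}\Tr GH(H^t+\sigma G^t),\\
  S_3&:=\frac1{N^2}\sum_{a,b}(GH)_{ba}(\partial_{ba}+\sigma\partial_{ab})\phi,
  & S_4&:=N\omega^3\max_{a,b}\sn{(GH)_{ba}\phi}_2 .
\end{align*}
The prefactor in~\eqref{eq:Teq} equals $\sigma m_2-1/m_1$, so its modulus is at least $1-\abs{\sigma}$. By~\eqref{eq:expect}, the bound~\eqref{eq:Tgoal} follows once we show that $\abs{S_k}\prec\Psi(\abs{T}+\Psi)^{n-1}$ for each $k$.

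For the first term, \eqref{eq:local} and $\abs{T}\le\Theta$ give $\abs{S_1}\prec(1+N^{-\tau/2}\Theta)\abs{T}^{n-1}\lesssim\Psi\abs{T}^{n-1}$.

For the next two terms, let $f_1,\dots,f_{2k}$ be functions with $\abs{f_l(x)}\le\abs{x-\zeta_l}^{-1}$ for some $\zeta_l\in\cZ$. Then
\begin{equation}\label{eq:chain}
  \abs[\big]{\Tr f_1(W)f_2(W^t)\cdots f_{2k-1}(W)f_{2k}(W^t)}\le(N\Theta)^k .
\end{equation}
To see this, split every factor into two square roots and regroup them cyclically into $2k$ products of a function of $W$ and a function of $W^t$. Each product $Y$ satisfies $\Tr YY^*\le N\Theta$, and the trace is at most the product of the Hilbert--Schmidt norms.

The traces in $S_2$ have three resolvent factors. Because $\partial_{ab}T=-N^{-1}[(GHG)_{ba}+(HGH)_{ab}]$ and $\ov T=T(\ov{z_1},\ov{z_2})$, the term $\abs{S_3}$ is bounded by $\cO(1)$ terms $N^{-3}\abs{\Tr GHY}\abs{T}^{n-2}$, where now $Y$ is an alternating product of three resolvents of $W$ and $W^t$. In each of these traces of length three or five, exactly one pair of cyclic neighbours consists of resolvents of the same matrix. We merge this pair at the cost of a factor $1/\eta$ and apply~\eqref{eq:chain} with $k=1$ or $k=2$. This gives
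\[
  \abs{S_2}\lesssim\frac{\Theta}{N\eta}\abs{T}^{n-1}\lesssim\Psi\abs{T}^{n-1},\qquad
  \abs{S_3}\lesssim\frac{\Theta^2}{N\eta}\abs{T}^{n-2}\lesssim\Psi^2\abs{T}^{n-2}.
\]

Finally, we use~\eqref{eq:der} with $\#$ the transpose and $B=I$, for which $\norm{I}_G^2\le\Theta$. The choice $B'=I$ gives $\sn{T}_2\prec\Theta$. The choice $B'=N\be_b\be_a^t$, for which $\norm{B'}_G^2\le NK^2$, gives $\sn{(GH)_{ba}}_2\prec\sqrt{N\Theta}$. By~\eqref{eq:leibniz},
\[
  S_4\prec\Theta^{5/2}\bigl(\abs{T}+N^{-1/2}\Theta\bigr)^{n-3}\lesssim\Psi^3(\abs{T}+\Psi)^{n-3}.
\]
This proves~\eqref{eq:Tgoal}, and with it Theorem~\ref{thm:conj}.\qed

\end{document}
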